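\documentclass[11pt,reqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\cc}{\mathbf c}
\newcommand{\ee}{\mathbf e}
\newcommand{\vv}{\mathbf v}
\DeclareMathOperator{\dv}{div}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Complete phase diagrams for symmetric and cyclic\\ non-linear urns with interacting types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limiting behaviour of two non-linear urn models of Costa and Jordan at every value of the reinforcement exponent. For symmetric interactions, we prove that the double phase transition which they found with three types occurs with any number $d\geq3$ of types, and we settle both critical cases. At the lower threshold the asymmetric limits already have positive probability, although they are not attractors. At the upper threshold the symmetric limit already has probability zero, although the linearisation there vanishes. For three types with cyclic interactions, we prove that the proportions converge almost surely to the centre of the simplex up to and including the threshold. Above the threshold the mean vector field has exactly one periodic orbit, and this orbit is almost surely the limit set of the urn.
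\end{abstract}

\section{Introduction and definitions}

In a reinforced urn, balls of several colours are added one at a time, and a colour becomes more likely to be added as it becomes more common. Many such models are described in Pemantle's survey \cite{survey}. We study those of Costa and Jordan \cite{CJ}, in which the reinforcement is a power of the number of balls and the colours also reinforce each other.

The model is as follows. There are $d$ colours, and $x(n)=(x_1(n),\ldots,x_d(n))$ lists the numbers of balls of each colour at time $n$. The initial configuration is arbitrary, with $n_0>0$ balls in all. Fix $\beta>0$ and a non-negative $d\times d$ matrix $A$, write $x^\beta=(x_1^\beta,\ldots,x_d^\beta)$, and let $\ee_1,\ldots,\ee_d$ be the standard basis of $\R^d$. With $(\F_n)$ the natural filtration, the urn evolves by
\[
\pr\big(x(n+1)=x(n)+\ee_i\mid\F_n\big)=\frac{(Ax^\beta(n))_i}{\sum_j(Ax^\beta(n))_j}.
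\]
Our interest is in the proportions $\bar x(n)=x(n)/(n+n_0)$. They lie in the simplex $\Delta=\Delta^{d-1}$, whose centre we denote by $\cc=(1/d,\ldots,1/d)$.

In the \emph{symmetric} model $A$ has diagonal entries $1$ and off-diagonal entries $a>0$. For $d=2$, Costa \cite{Costa} showed that the limit is almost surely $\cc$ if $\beta(1-a)\leq1+a$, and almost surely asymmetric otherwise. For general $d$, Laruelle and Pag\`es \cite{LP} proved convergence to $\cc$ under concave reinforcement, and gave an eigenvalue condition which rules out convergence to $\cc$. For $d=3$ and $a<1$, Costa and Jordan \cite[Theorem 1.1]{CJ} found two thresholds, between which symmetric and asymmetric limits both occur. Their theorem does not cover the thresholds themselves. For $d=4,5,6$ they reported numerical evidence of the same three phases.

When $a<1$ the symmetric model also belongs to a class studied by van der Hofstad, Holmes, Kuznetsov and Ruszel \cite{HHKR}, and the case $a=1/2$ is their model on a star graph with $d$ edges. Their results give the threshold for linear stability of $\cc$ and, for the star graph, all the linearly stable equilibria. Non-convergence to linearly unstable equilibria in that class is treated in \cite{generic}. Linear stability analysis does not say whether a critical equilibrium which coexists with other equilibria can be a limit.

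Our first theorem identifies the possible limits for all $d\geq3$, $a>0$ and $\beta>0$. For $a<1$ put $\sigma=1+(d-1)a$ and
\begin{gather}
\PP(z)=az^{\beta+1}-z^\beta+(\sigma-a)z-(d-1)a,\qquad
B(z)=\frac{1}{\log z}\log\Big(1+\frac{\sigma(z-1)}{1-az}\Big),\label{PB}\\
\beta_1=\min_{1<z<1/a}B(z),\qquad \beta_2=\frac{1+(d-1)a}{1-a}.\label{thresholds}
\end{gather}

\begin{thm}\label{symmain}
Let $d\geq3$, and let $A$ have diagonal entries $1$ and off-diagonal entries $a>0$.
\begin{enumerate}
\item Suppose $a<1$. Then
\begin{equation}\label{bounds}
1<\frac{\log(d+1/a)}{\log(1/a)}\leq\beta_1<\beta_2 .
\end{equation}
For $\beta\geq\beta_1$ the largest root $r$ of $\PP$ exceeds $1$. Let $\vv_i\in\Delta$ have $i$th coordinate $\frac r{r+d-1}$ and all other coordinates $\frac1{r+d-1}$. There are three phases.
\begin{enumerate}
\item \emph{Symmetric limit.} If $\beta<\beta_1$, then $\bar x(n)\to\cc$ almost surely.
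\item \emph{Both kinds of limit.} If $\beta_1\leq\beta<\beta_2$, then $\bar x(n)$ converges almost surely to one of $\cc,\vv_1,\ldots,\vv_d$, and to each with positive probability.
\item \emph{Asymmetric limit.} If $\beta\geq\beta_2$, then $\bar x(n)$ converges almost surely to one of $\vv_1,\ldots,\vv_d$, and to each with positive probability.
\end{enumerate}
\item Suppose $a\geq1$. Then $\bar x(n)\to\cc$ almost surely for every $\beta>0$.
\end{enumerate}
\end{thm}

Thus no further phases appear as $d$ grows, and $\beta_2$ is the ratio of the two distinct eigenvalues of $A$, as suggested in \cite{CJ}. The two thresholds move far apart: for fixed $a$, $\beta_2$ is linear in $d$, whereas $\beta_1\sim\log d/\log(1/a)$ (Section \ref{many}).

The two critical cases go in opposite directions. At $\beta=\beta_1$ each $\vv_i$ is a saddle-node of the mean vector field, and it is a possible limit. This is a multi-dimensional counterpart of Pemantle's result \cite{touch} on touchpoints of two-colour urns. At $\beta=\beta_2$ the Jacobian at $\cc$ is zero and some trajectories of the vector field converge to $\cc$, but the urn almost surely does not. This is the reverse of what happens at the critical point when $d=2$.

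Costa and Jordan also studied a \emph{cyclic} model with three colours, which is the case $a=1$, $b=0$ of the next theorem. They proved \cite[Theorem 1.2]{CJ} that convergence to $\cc$ has positive probability for $\beta<4$, and that for $\beta>4$ the limit set is a periodic orbit or a connected union of periodic orbits. Their simulations pointed to a single limit cycle. We obtain an exact dichotomy.

\begin{thm}\label{cycmain}
Let
\[
A=\begin{pmatrix}1&a&b\\ b&1&a\\ a&b&1\end{pmatrix},\qquad 0\leq b\leq1\leq a,\quad b<a.
\]
Put $\beta_c=\frac{2(1+a+b)}{2-a-b}$ if $a+b<2$, and $\beta_c=\infty$ otherwise. (So $\beta_c=4$ when $a=1$, $b=0$.)
\begin{enumerate}
\item If $\beta\leq\beta_c$, then $\bar x(n)\to\cc$ almost surely.
\item If $\beta>\beta_c$, then the mean vector field \eqref{field} has exactly one periodic orbit $\Gamma$ in the interior of $\Delta$, and almost surely the limit set of $(\bar x(n))$ is $\Gamma$.
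\end{enumerate}
\end{thm}

Section \ref{SA} collects what we need from stochastic approximation. Theorem \ref{symmain} is proved in Section \ref{sym} and Theorem \ref{cycmain} in Section \ref{cyc}. Section \ref{ex} gives examples.

\section{Stochastic approximation approach}\label{SA}

In this section $A$ is a matrix from either theorem. Its row and column sums have a common value $\sigma$. Define
\begin{equation}\label{field}
S(x)=\sum_jx_j^\beta,\qquad p(x)=\frac{Ax^\beta}{\sigma S(x)},\qquad F(x)=p(x)-x.
\end{equation}
As in \cite{CJ}, with $\gamma_n=1/(n_0+n+1)$ we have
\begin{equation}\label{RM}
\bar x(n+1)-\bar x(n)=\gamma_n\big(F(\bar x(n))+\xi_{n+1}\big),\qquad \xi_{n+1}=x(n+1)-x(n)-p(\bar x(n)).
\end{equation}
The $\xi_n$ are martingale differences whose coordinates are bounded by $1$, and $\E(|\xi_{n+1}|^2\mid\F_n)\leq1$, where $|\cdot|$ is the Euclidean norm. Also $\sum_{k\geq n}\gamma_k^2\leq1/n$.

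The field $F$ is analytic on the relative interior $\Delta^\circ$ of $\Delta$. We view its derivative as acting on $T=\{h\in\R^d:\sum_ih_i=0\}$. A stationary point $v$ is \emph{linearly stable} if all eigenvalues of $DF(v)$ have negative real part, and \emph{linearly unstable} if one has positive real part. We first dispose of the boundary of $\Delta$.

\begin{lem}\label{K}
There is a compact convex set $K\subset\Delta^\circ$, containing $\cc$ and forward invariant under $F$, which every trajectory in $\Delta^\circ$ eventually enters. Almost surely $\bar x(n)\in K$ for all large $n$.
\end{lem}

\begin{proof}
Let $M<1$ be the largest entry of $A/\sigma$, so that $p_i\leq M$. For small $\eta>0$,
\begin{equation}\label{push}
p_i(x)\geq2\eta\quad\text{whenever } x_i\leq2\eta\text{ and }\max_jx_j\leq M+\eta .
\end{equation}
In the symmetric model this holds because $p_i\geq\min(1,a)/\sigma$. In the cyclic model, with indices modulo $3$, the conditions give $x_{i+1}\geq1-M-3\eta\geq(1-M)/2$, and we have $p_i\geq ax_{i+1}^\beta/(3\sigma)$.

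Take $K=\{x\in\Delta:\eta\leq x_i\leq M+\eta\text{ for all }i\}$. The claims about trajectories follow from $-x_i\leq F_i\leq M-x_i$ and \eqref{push}. For the urn, $\max_{m\leq n}|\sum_{k\leq m}\xi_k|=o(n)$ almost surely. Hence $\max_j\bar x_j(n)\leq M+\eta$ from some time $N$ on. For $n>N$, let $m$ be the last time in $[N,n]$ with $\bar x_i(m)>2\eta$, or $m=N$ if there is none. By \eqref{push},
\[
x_i(n)\geq x_i(m)+2\eta(n-m-1)-o(n)\geq2\eta n-o(n).\qedhere
\]
\end{proof}

An \emph{attractor} is a non-empty compact invariant set which attracts one of its neighbourhoods uniformly, and its \emph{basin} consists of the points whose trajectories approach it. A \emph{strict Lyapunov function} is a continuous function which decreases strictly along non-constant trajectories. We use the following standard results.

\begin{prop}\label{standard}
Let $l(\bar x)$ be the limit set of $(\bar x(n))$.
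\begin{enumerate}
\item Almost surely $l(\bar x)$ is a non-empty compact invariant subset of $K$, and it is contained in any attractor whose basin it meets.
\item If $F$ has finitely many stationary points and a strict Lyapunov function on $\Delta^\circ$, then $\bar x(n)$ converges almost surely to a stationary point.
\item If $v\in\Delta^\circ$ is a linearly unstable stationary point, then $\pr(\bar x(n)\to v)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{K} only the values of $F$ near $K$ matter. The noise is bounded and $\sum\gamma_n^2<\infty$, so $l(\bar x)$ is almost surely internally chain transitive, by Propositions 4.1 and 4.2 and Theorem 5.7 of Bena\"{\i}m \cite{benaim}. Corollaries 5.4 and 6.6 there give (i) and (ii).

Part (iii) is Theorem 1 of Pemantle \cite{pem90}. For a smooth field, bounded noise and our step sizes, its one remaining hypothesis is that $\E((\xi_{n+1}\cdot h)^+\mid\F_n)$ is bounded away from zero for unit vectors $h\in T$ and $\bar x(n)$ near $v$. This expectation is
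\[
\tfrac12\E(|\xi_{n+1}\cdot h|\mid\F_n)\geq\tfrac14\E((\xi_{n+1}\cdot h)^2\mid\F_n)\geq\tfrac14\min_ip_i(\bar x(n)),
\]
and $p(v)=v$ has positive coordinates.
\end{proof}

\section{Proofs for the symmetric case}\label{sym}

Here $A$ is as in Theorem \ref{symmain}. With $\alpha=a/\sigma$ and $\lambda=(1-a)/\sigma$,
\begin{equation}\label{symp}
p_i(x)=\alpha+\lambda\,\frac{x_i^\beta}{S(x)}.
\end{equation}
All the $p_i$ are positive, so all stationary points lie in $\Delta^\circ$.

\subsection{Stationary points and their stability}

\begin{prop}\label{stat}
If $a\geq1$ or $\beta\leq1$, then $\cc$ is the only stationary point. Otherwise there are finitely many stationary points. Each one other than $\cc$ has exactly two distinct coordinate values, which lie on opposite sides of $x_*=\alpha\beta/(\beta-1)$. If the larger value occurs more than once, the point is linearly unstable.
\end{prop}

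\begin{proof}
If $a\geq1$, then $x_i>x_j$ implies $p_i\leq p_j$, so $p(x)=x$ forces $x=\cc$. Let $a<1$. At a stationary point $(x_i-\alpha)/x_i^\beta=\lambda/S$ for all $i$. The function $(t-\alpha)/t^\beta$ has derivative $t^{-\beta-1}(\alpha\beta-(\beta-1)t)$. It is therefore injective if $\beta\leq1$. If $\beta>1$, it is strictly increasing up to $x_*$ and strictly decreasing afterwards. This proves the claim about coordinate values.

If the larger value occurs $k$ times, its ratio to the smaller is a root of
\[
\PP_k(z)=kaz^{\beta+1}-(1+(k-1)a)z^\beta+(1+(d-k-1)a)z-(d-k)a.
\]
For $\beta>1$, $\PP_k''$ has just one positive zero, which is simple. So $\PP_k$ has at most three positive roots counted with multiplicity, and there are finitely many stationary points.

Finally, suppose $x$ is stationary and $x_i=x_j$ with $i\neq j$. The derivative of $S$ in the direction $\ee_i-\ee_j$ vanishes. By \eqref{symp}, this vector is an eigenvector of $DF(x)$ with eigenvalue
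\begin{equation}\label{transverse}
\frac{\lambda\beta x_i^{\beta-1}}{S}-1=\frac{\beta(x_i-\alpha)}{x_i}-1=(\beta-1)\Big(1-\frac{x_*}{x_i}\Big).
\end{equation}
This is positive when $x_i$ is the larger value.
\end{proof}

\begin{lem}\label{conv}
Almost surely $\bar x(n)$ converges to a stationary point.
\end{lem}

\begin{proof}
We use the Lyapunov function of \cite{CJ}, namely $L=-\alpha\sum_i\log x_i-(\lambda/\beta)\log S$. Since $\partial_iL=-p_i/x_i$ and $\sum_iF_i=0$, we have $\nabla L\cdot F=-\sum_iF_i^2/x_i$. Now apply Propositions \ref{stat} and \ref{standard}(ii).
\end{proof}

This proves Theorem \ref{symmain}(ii), and from now on $a<1$. Apart from $\cc$, the only candidates for limits are the permutations of
\[
v(z)=\frac{(z,1,\ldots,1)}{z+d-1},
\]
where $z>1$ is a root of $\PP_1=\PP$.

\begin{prop}\label{roots}
The minimum in \eqref{thresholds} is attained, and \eqref{bounds} holds. The roots of $\PP$ in $(1,\infty)$ are as follows.
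\begin{enumerate}
\item If $\beta<\beta_1$, there are none.
\item If $\beta=\beta_1$, there is one, $r$, and $\PP'(r)=0<\PP''(r)$.
\item If $\beta_1<\beta<\beta_2$, there are two, $r'<r$, and $\PP'(r')<0<\PP'(r)$.
\item If $\beta\geq\beta_2$, there is one, $r$, and $\PP'(r)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\PP(0)<0$, $\PP(1)=0$, $\PP'(1)=(1-a)(\beta_2-\beta)$, and $\PP>0$ on $[1/a,\infty)$. On $(1,1/a)$,
\[
\PP(z)=(1-az)\big(z^{B(z)}-z^\beta\big)
\]
has the sign of $B(z)-\beta$. The function $B$ tends to $\beta_2$ at $1$ and to $\infty$ at $1/a$. When $\beta=\beta_2$ we have $\PP''(1)=-\beta(d-2)a<0$, so $B<\beta_2$ just to the right of $1$. Hence the minimum is attained and $\beta_1<\beta_2$.

Since $\beta_2>1$, the function $t\mapsto\log(1+\beta_2(e^t-1))$ is concave on $[0,\infty)$, and it vanishes at $0$. So for $1<z<1/a$,
\[
B(z)\geq\frac{\log(1+\beta_2(z-1))}{\log z}\geq\frac{\log(1+\beta_2(1/a-1))}{\log(1/a)}=\frac{\log(d+1/a)}{\log(1/a)}.
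\]
This gives \eqref{bounds}.

Part (i) is now clear. In the other cases $\beta>1$, so $\PP$ has at most three positive roots with multiplicity, one of them being $1$. In (ii), $\PP$ is non-negative on $(1,\infty)$ and has a zero there, which must be unique and exactly double. In (iii), $\PP$ is positive just to the right of $1$, negative at a minimiser of $B$, and positive at $1/a$. This gives two roots, which must be simple. In (iv), $\PP$ has two roots in $(0,1]$ with multiplicity and is negative just to the right of $1$. This leaves one simple root in $(1,\infty)$.
\end{proof}

Let $\ee=\ee_1-\cc$ and $H=\{h\in T:h_1=0\}$, so that $T$ is the orthogonal sum of $\R\ee$ and $H$.

\begin{prop}\label{stab}
We have $DF(\cc)=(\beta/\beta_2-1)I$. If $z>1$ is a root of $\PP$, then $DF(v(z))$ acts on $H$ as $-\mu I$ for some $\mu>0$, and $\ee$ is an eigenvector whose eigenvalue is a positive multiple of $-\PP'(z)$.
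\end{prop}

\begin{proof}
The first expression in \eqref{transverse} equals $\lambda\beta-1=\beta/\beta_2-1$ at $\cc$. The last is negative when $x_i$ is the smaller coordinate of $v(z)$, which gives the claim about $H$. The segment $\{v(z):z>0\}$ has direction $\ee$ and is invariant. On it, $z=x_1/x_2$ satisfies
\begin{equation}\label{line}
\dot z=\frac{p_1-zp_2}{x_2}=-\frac{z+d-1}{\sigma(z^\beta+d-1)}\,\PP(z).
\end{equation}
Linearising at a root proves the remaining claim.
\end{proof}

\subsection{Limits with positive probability}

At $\beta=\beta_1$ the point $\vv_1$ attracts from one side only. The approach from that side is so slow that the remaining noise can be too small to carry the urn past it.

\begin{prop}\label{positive}
If $\beta<\beta_2$, then $\pr(\bar x(n)\to\cc)>0$. If $\beta\geq\beta_1$, then $\pr(\bar x(n)\to\vv_i)>0$ for each $i$.
\end{prop}

\begin{proof}
Let $v$ be the point in question. After relabelling the colours, it is $\cc$ or $\vv_1$. Put $\zeta_n=\sum_{k\geq n}\gamma_k\xi_{k+1}$. For $n\geq N$, the Azuma--Hoeffding inequality gives $\pr(|\zeta_n|>t\mid\F_N)\leq2d\exp(-nt^2/(2d))$. So for all large $N$ the event
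\[
E_N=\{|\zeta_n|\leq n^{-1/3}\text{ for all }n\geq N\}
\]
has conditional probability at least $1/2$ given $\F_N$. Every finite sequence of colours has positive probability. Hence, for any non-empty open $O\subset\Delta^\circ$, the event $E_N\cap\{\bar x(N)\in O\}$ has positive probability for all large $N$. We work on this event.

Let $w(n)=\bar x(n)+\zeta_n$. By \eqref{RM}, as long as $w(n)$ is near $v$,
\begin{equation}\label{w}
w(n+1)-w(n)=\gamma_nF(\bar x(n))=\gamma_n\big(F(w(n))+O(n^{-1/3})\big),
\end{equation}
with a deterministic implied constant. By Lemma \ref{conv}, it suffices to trap $w(n)$ in a set whose closure contains no stationary point other than $v$.

Unless $v=\vv_1$ and $\beta=\beta_1$, Propositions \ref{roots} and \ref{stab} show that $DF(v)$ is symmetric and negative definite. Then there is $\mu'>0$ such that $|w+\gamma_nF(w)-v|\leq(1-\mu'\gamma_n)|w-v|$ for large $n$ and all $w$ in a small ball about $v$. For large $N$, \eqref{w} preserves this ball. We take $O$ to be the concentric ball of half the radius.

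Now let $v=\vv_1$ and $\beta=\beta_1$. Write $F(v+s\ee+h)=f(s,h)\ee+g(s,h)$, where $h$ and $g(s,h)$ lie in $H$. By symmetry, $g(s,0)$ and $\nabla_hf(s,0)$ are vectors of $H$ fixed by all permutations of the colours $2,\ldots,d$, so they are zero. With \eqref{line} and Propositions \ref{roots}(ii) and \ref{stab}, this gives constants $\kappa,\mu>0$ such that
\[
f(s,h)=-\kappa s^2+O(|s|^3+|h|^2),\qquad g(s,h)=-\mu h+O\big(|h|(|s|+|h|)\big).
\]
Choose $\epsilon,\delta>0$ so small that $3\kappa\delta\leq\min(\mu/4,1/16)$, that the closure of the cone
\[
C=\{v+s\ee+h:0<s\leq\delta,\ |h|\leq\epsilon s\}
\]
lies in $\Delta^\circ$ and contains no other stationary point, and that on $C$
\[
-2\kappa s^2\leq f\leq-\kappa s^2/2,\qquad |g+\mu h|\leq\mu|h|/2.
\]
Let $O$ be a ball whose closure is in the interior of $C$, and write $w(n)=v+s_n\ee+h_n$. We claim that, if $N$ is large, then
\begin{equation}\label{trap}
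w(n)\in C\quad\text{and}\quad s_n\geq n^{-1/8}\qquad\text{for all }n\geq N.
\end{equation}
This holds for $n=N$. If it holds for $n$, then $n^{-1/3}\leq n^{-1/12}s_n^2$, and \eqref{w} gives
\begin{gather*}
(1-3\kappa\delta\gamma_n)s_n\leq s_{n+1}\leq s_n,\\
|h_{n+1}|\leq(1-\mu\gamma_n/2)|h_n|+\mu\gamma_n\epsilon s_n/4\leq(1-\mu\gamma_n/4)\epsilon s_n\leq\epsilon s_{n+1}.
\end{gather*}
Moreover $s_{n+1}\geq(1-\frac1{16n})n^{-1/8}\geq(n+1)^{-1/8}$. So \eqref{trap} follows by induction.
\end{proof}

\subsection{The upper critical point}

Throughout this subsection $\beta=\beta_2$. Then $DF(\cc)=0$, and Proposition \ref{standard}(iii) does not apply. Instead we follow the \emph{lead} of colour $i$,
\[
\ell_i(x)=\min_{j\neq i}(x_i-x_j).
\]
Near $\cc$, the drift never helps a close rival to catch up with the leader. This is where $d\geq3$ is needed.

\begin{lem}\label{drift}
There is a neighbourhood $U$ of $\cc$ such that $F_i(x)\geq F_j(x)$ whenever $x\in U$, $\ell_i(x)>0$, $j\neq i$ and $x_i-x_j\leq\frac54\ell_i(x)$.
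\end{lem}

\begin{proof}
Let $y=x-\cc$. Since $\lambda\beta=1$ and $S=d^{1-\beta}(1+O(|y|^2))$,
\[
\frac{F_i-F_j}{x_i-x_j}=\frac1S\int_0^1\big(x_j+t(x_i-x_j)\big)^{\beta-1}dt-1=\frac{d(\beta-1)}2(y_i+y_j)+O(|y|^2).
\]
We have $y_i=\frac1d\sum_k(x_i-x_k)\geq\frac{d-1}d\ell_i(x)\geq\frac23\ell_i(x)$. Therefore
\[
y_i+y_j=2y_i-(x_i-x_j)\geq2y_i-\tfrac{15}8y_i=\tfrac18y_i.
\]
As $y_i$ is the largest coordinate of $y\in T$, we also have $|y|\leq2dy_i$. So the linear term dominates when $|y|$ is small.
\end{proof}

Next we show that, from any state, the noise has a fair chance of creating a lead.

\begin{lem}\label{lead}
For each $R>0$ there is $q_R>0$ such that, for all large $n$ and all values of $x(n)$,
\[
\pr\Big(\max_i\ell_i(\bar x(2n))\geq R/\sqrt n\ \Big|\ \F_n\Big)\geq q_R.
\]
\end{lem}

\begin{proof}
Condition on $\F_n$ and relabel so that $x_1(n)$ is maximal. For $j\neq1$ and $n\leq k\leq2n$ let $D_j(k)=x_1(k)-x_j(k)$. Since $\beta>1$ and $S\geq d^{1-\beta}$, \eqref{symp} gives
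\begin{equation}\label{lip}
p_1(\bar x(k))-p_j(\bar x(k))\geq-C_0\max(-D_j(k),0)/n,\qquad C_0=\beta d^{\beta-1}.
\end{equation}
Put $t=\sqrt{2d}$, $M=\max(2C_0t,\,2t+6R)$ and $\theta=M/\sqrt n$. Let $\Q$ be the law under which the next $n$ colours are drawn with probabilities $p(\bar x(k))+\theta\ee$. These are positive for large $n$, because $p_j\geq\alpha$.

Under $\Q$ the drift of $D_j$ is $p_1-p_j+\theta$, and its martingale increments have conditional variance at most $1$. By Doob's inequality, with $\Q$-probability at least $1/2$ all $d-1$ martingale parts stay in $[-t\sqrt n,t\sqrt n]$. On that event, induction on $k$ gives
\[
D_j(k)\geq(k-n)\theta/2-t\sqrt n.
\]
Indeed, as long as this holds, \eqref{lip} shows that the drift is at least $\theta-C_0t/\sqrt n\geq\theta/2$. In particular $D_j(2n)\geq3R\sqrt n$. So for $n\geq n_0$ the event $E=\{\ell_1(\bar x(2n))\geq R/\sqrt n\}$ has $\Q(E)\geq1/2$.

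The density $Z=d\Q/d\pr$ is a product of $n$ factors, each with conditional second moment at most $1+\theta^2|\ee|^2/\alpha\leq1+\theta^2/\alpha$. Thus $\E Z^2\leq e^{M^2/\alpha}$. By the Cauchy--Schwarz inequality, $\pr(E)\geq\Q(E)^2/\E Z^2\geq\frac14e^{-M^2/\alpha}$.
\end{proof}

\begin{prop}\label{critical}
If $\beta=\beta_2$, then $\pr(\bar x(n)\to\cc)=0$.
\end{prop}

\begin{proof}
Let $W_N$ be the event that $\bar x(k)\to\cc$ and $\bar x(k)\in U$ for all $k\geq N$. It suffices to show that $\pr(W_N)=0$. Take $n\geq N$ large and put $\epsilon=3/\sqrt n$. By Lemma \ref{lead} and Doob's inequality, with conditional probability at least $q_{30}/2$ given $\F_n$ there is a colour $i$ with
\begin{equation}\label{good}
\ell_i(\bar x(2n))\geq10\epsilon\qquad\text{and}\qquad\sup_{m>2n}\Big|\sum_{k=2n}^{m-1}\gamma_k\xi_{k+1}\Big|\leq\frac1{\sqrt n}.
\end{equation}
On this event, the noise changes each gap $\bar x_i-\bar x_j$ by at most $\epsilon$ over any time interval after $2n$. A single step also changes each gap by at most $2\gamma_{2n}\leq\epsilon$.

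Suppose that both \eqref{good} and $W_N$ occur. Then there is a first time $m>2n$ at which some gap $\bar x_i-\bar x_j$, $j\neq i$, is below $8\epsilon$. Let $m'$ be the last time in $[2n,m)$ at which this gap is at least $10\epsilon$. For $m'<k<m$, the lead of $i$ is at least $8\epsilon$ and this gap is less than $10\epsilon$, so its drift is non-negative by Lemma \ref{drift}. The gap is at least $9\epsilon$ at time $m'+1$, and hence at least $8\epsilon$ at time $m$. This is a contradiction.

Thus $\pr(W_N\mid\F_n)\leq1-q_{30}/2$ for all large $n$. By L\'evy's zero--one law the left side converges almost surely to the indicator of $W_N$, so $\pr(W_N)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symmain}(i)]
By Lemma \ref{conv} and Proposition \ref{standard}(iii), $\bar x(n)$ converges almost surely to one of finitely many stationary points, and the limit is not linearly unstable. Propositions \ref{stat}, \ref{roots} and \ref{stab} leave only $\cc$, when $\beta\leq\beta_2$, and the $\vv_i$, when $\beta\geq\beta_1$. Proposition \ref{critical} excludes $\cc$ when $\beta=\beta_2$. All the remaining candidates have positive probability by Proposition \ref{positive}.
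\end{proof}

\section{Proofs for the cyclic case}\label{cyc}

\subsection{Rotation about the centre}

Now $A$ is as in Theorem \ref{cycmain}, $\sigma=1+a+b$, and indices are taken modulo $3$. Put
\[
\chi=\beta(2-a-b)-2\sigma,
\]
so that $\beta\leq\beta_c$ if and only if $\chi\leq0$. The map $DF(\cc)=(\beta/\sigma)A-I$ acts on $T$ as a rotation composed with a dilation, with eigenvalues
\begin{equation}\label{eig}
\frac{\chi\pm \mathrm{i}\sqrt3\,\beta(a-b)}{2\sigma}.
\end{equation}
We work with the field
\[
G(x)=\sigma S(x)F(x)=f(x)-\sigma S(x)x,\qquad f_i=x_i^\beta+ax_{i+1}^\beta+bx_{i+2}^\beta,
\]
which has the same oriented orbits as $F$. Dots and $dt$ refer to the flow of $G$.

The lines $x_i=x_j$ divide $\Delta^\circ\setminus\{\cc\}$ into six sectors, each taken with its two bounding rays. Writing $x_{\max}\geq x_{\rm med}\geq x_{\min}$ for the ordered coordinates, we use on each sector the variables
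\[
\theta=\frac{x_{\max}-x_{\rm med}}{x_{\max}-x_{\min}}\in[0,1],\qquad w=1-\frac{x_{\min}}{x_{\max}}\in(0,1).
\]
The level sets of $\theta$ are the rays from $\cc$, and $w$ increases outwards along each ray.

\begin{lem}\label{rot}
On each sector $\dot\theta\neq0$. If $\beta\geq1$, then $|\dot\theta|/x_{\max}^{\beta-1}$ is non-increasing in $w$ for fixed $\theta$.
\end{lem}

\begin{proof}
Let $g(w)=1-(1-w)^\beta$, $g_1=g(\theta w)$ and $g_2=g(w)$. On the sector $x_1\geq x_2\geq x_3$ we have $x^\beta=x_1^\beta(1,1-g_1,1-g_2)$, so
\[
f_1-f_2=x_1^\beta\big((1-a)g_1+(a-b)g_2\big),\qquad f_1-f_3=x_1^\beta\big((b-a)g_1+(1-b)g_2\big).
\]
Since $\dot\theta=\big(f_1-f_2-\theta(f_1-f_3)\big)/(x_1-x_3)$, we obtain $\dot\theta=x_{\max}^{\beta-1}D/w$, where
\begin{equation}\label{D}
D=\big(\theta(a-b)+(1-\theta)\delta\big)g_1+(a-b-\theta\delta)(g_2-g_1)
\end{equation}
and $\delta=1-b$. Exchanging colours $2$ and $3$ exchanges $a$ and $b$. On the sector $x_1\geq x_3\geq x_2$ this gives $\dot\theta=-x_{\max}^{\beta-1}D/w$, with $D$ as in \eqref{D} and $\delta=a-1$. The other sectors are cyclic shifts of these two. In both cases $0\leq\delta\leq a-b$, so
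\[
D\geq(a-b)\big(\theta g_1+(1-\theta)(g_2-g_1)\big)>0.
\]

Let $\beta\geq1$ and fix $\theta$. Then $D=k_1g(\theta w)+k_2g(w)$ for constants $k_1\in\R$ and $k_2\geq0$. As $g$ is concave with $g(0)=0$, both $g(w)/w$ and $g(\theta w)/w$ are non-increasing. This settles the case $k_1\geq0$. For $k_1<0$, note that
\[
\frac{g(w)}{wg'(w)}=\int_0^1\Big(\frac{1-sw}{1-w}\Big)^{\beta-1}ds
\]
is non-decreasing in $w$. By logarithmic differentiation, so is $g(\theta w)/g(w)$. Hence
\[
\frac Dw=\frac{g(w)}w\Big(k_2+k_1\frac{g(\theta w)}{g(w)}\Big)
\]
is a product of two positive non-increasing functions.
\end{proof}

Let $(\rho,\varphi)$ be polar coordinates about $\cc$ in the plane of $\Delta$. By Lemma \ref{rot} we may orient them so that $\dot\varphi>0$ on $\Delta^\circ\setminus\{\cc\}$. By \eqref{eig}, $\dot\varphi$ is bounded away from zero near $\cc$, and so on all of $K\setminus\{\cc\}$. The first return map $\Pi$ to a fixed ray, parametrised by $\rho$, is therefore defined on the whole of that ray in $\Delta^\circ$. It is analytic and increasing, and its fixed points correspond to the periodic orbits.

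Each periodic orbit meets every ray from $\cc$ exactly once, so distinct periodic orbits are strictly nested. The cyclic shift of coordinates preserves $G$ and preserves area. Consequently \emph{every periodic orbit is invariant under the cyclic shift}.

\subsection{Convergence to the centre}

Let $\dv G$ denote the divergence of $G$ in the plane of $\Delta$, and put $V=(x_1x_2x_3)^{-(\beta+2)/3}$.

\begin{lem}\label{div}
With $\Psi(u)=2\beta-2-(\beta+2)(au^\beta+b/u)$, we have $\Psi(1)=\chi$ and
\begin{equation}\label{dulac}
\frac{\dv(VG)}V=\dv G+\frac d{dt}\log V=\frac13\sum_{i=1}^3x_i^{\beta-1}\,\Psi\Big(\frac{x_{i+1}}{x_i}\Big).
\end{equation}
\end{lem}

\begin{proof}
As a field on $(0,\infty)^3$, $G$ has divergence $\beta\sum_ix_i^{\beta-1}-(\beta+3)\sigma S$, by Euler's identity. Since $\sum_iG_i=\sigma S\,(1-\sum_ix_i)$, the direction normal to $\Delta$ contributes $-\sigma S$ at points of $\Delta$. So
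\[
\dv G=\beta\sum_ix_i^{\beta-1}-(\beta+2)\sigma S.
\]
Also
\[
\frac d{dt}\log(x_1x_2x_3)=\sum_i\Big(x_i^{\beta-1}+a\frac{x_{i+1}^\beta}{x_i}+b\frac{x_i^\beta}{x_{i+1}}\Big)-3\sigma S.
\]
Combining these gives \eqref{dulac}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cycmain}(i)]
For $s,s'>0$ we have $(s'^{\,\beta}-s^\beta)/s\geq\int_s^{s'}\beta z^{\beta-2}\,dz$, with equality only if $s=s'$. Summing around the cycle in either direction gives
\[
\sum_i\frac{x_{i\pm1}^\beta}{x_i}>\sum_ix_i^{\beta-1}\qquad(x\neq\cc).
\]
So for $x\neq\cc$ the right side of \eqref{dulac} is less than $\frac\chi3\sum_ix_i^{\beta-1}\leq0$.

Consider the region bounded by the trajectory from $\rho$ to $\Pi(\rho)$ and the segment of the ray between these points. If $\Pi(\rho)\geq\rho$, the flux of $VG$ out of this region is non-negative, which contradicts the divergence theorem. Thus $\Pi(\rho)<\rho$ for all $\rho$, and $\{\cc\}$ is an attractor with basin $\Delta^\circ$. Proposition \ref{standard}(i) completes the proof.
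\end{proof}

\subsection{Uniqueness of the periodic orbit}

Suppose now that $\chi>0$, which forces $\beta>4$. For a periodic orbit $\Gamma$ let $\Lambda(\Gamma)=\oint_\Gamma\dv G\,dt$, the integral being over one period. By Poincar\'e's formula, $\Pi'=e^{\Lambda(\Gamma)}$ at the corresponding fixed point.

We follow the strategy of Zhang's uniqueness theorem for Li\'enard equations \cite{zhang}: compare $\Lambda$ on nested orbits, and then exclude a semi-stable orbit by rotating the vector field, as in Duff \cite{duff}. What makes the comparison possible here is that the cyclic symmetry reduces $\Lambda$ to an integral in one variable.

We use the coordinates $u=x_2/x_1$ and $v=x_3/x_1$ on $\Delta^\circ$, and put $y=u^{\beta-1}-1$. Define a finite measure $m_\Gamma$ on $(-1,\infty)$ by
\[
\int h\,dm_\Gamma=\oint_\Gamma h(y)\,x_1^{\beta-1}\,dt,
\]
and let $\psi(y)=\Psi\big((1+y)^{1/(\beta-1)}\big)$. Both $(1+y)^{\beta/(\beta-1)}$ and $(1+y)^{-1/(\beta-1)}$ are strictly convex, so $\psi$ is strictly concave. Also $\psi(0)=\chi>0$. Using \eqref{dulac} and the invariance of $\Gamma$ under the cyclic shift, we get
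\begin{equation}\label{moments}
\Lambda(\Gamma)=\int\psi\,dm_\Gamma,\qquad \int y\,dm_\Gamma=\oint_\Gamma\big(x_2^{\beta-1}-x_1^{\beta-1}\big)dt=0.
\end{equation}

\begin{lem}\label{measures}
Let $\Gamma_1$ and $\Gamma_2$ be periodic orbits, with $\Gamma_1$ strictly inside $\Gamma_2$. Let $[y_-,y_+]$ be the range of $y$ on $\Gamma_1$, so that $y_-<0<y_+$, and put $\nu=m_{\Gamma_2}-m_{\Gamma_1}$.
\begin{enumerate}
\item Both measures are absolutely continuous. The density of $\nu$ is negative almost everywhere on $[y_-,y_+]$ and non-negative elsewhere.
\item We have $\int_{y<0}|y|\,d\nu\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\dot u=(f_2-uf_1)/x_1=x_1^{\beta-1}Y(u,v)$, where
\[
Y(u,v)=(a-bu)v^\beta+b+u^\beta-u-au^{\beta+1}.
\]
If $b>0$, then $Y$ is constant on the line $u=a/b$. This line is then either invariant or crossed in one direction only, so no periodic orbit crosses it. Every periodic orbit $\Gamma$ surrounds $(1,1)$, and $a>b$. Hence $Y$ is strictly increasing in $v$ whenever $u$ lies in the interior of its range on $\Gamma$.

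Along $\Gamma$, $u$ is a non-constant analytic function of time, so it has finitely many critical points. Let $u_0$ be a non-critical value in its range. The sets $\{Y>0\}$ and $\{Y<0\}$ on the line $u=u_0$ are intervals transverse to the flow. The orbit meets each of them, and a periodic orbit in the plane meets a transversal at most once. So $\Gamma$ meets the line in exactly two points $v^-<v^+$, with $Y(u_0,v^-)<0<Y(u_0,v^+)$. The image of $x_1^{\beta-1}dt$ under $u$ therefore has density
\[
\frac1{Y(u_0,v^+)}+\frac1{|Y(u_0,v^-)|}
\]
at $u_0$. For the nested orbits, $v_2^-<v_1^-<v_1^+<v_2^+$ for all but finitely many $u_0$ in the range of $u$ on $\Gamma_1$. So the density for $\Gamma_2$ is strictly smaller there. Outside that range the density for $\Gamma_1$ is zero. Changing variable from $u$ to $y$ proves (i).

(ii) By \eqref{moments} and the cyclic symmetry,
\[
\int_{y<0}|y|\,dm_\Gamma=\frac12\oint_\Gamma\big|x_2^{\beta-1}-x_1^{\beta-1}\big|\,dt=\frac13\oint_\Gamma\big(x_{\max}^{\beta-1}-x_{\min}^{\beta-1}\big)dt.
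\]
In each sector $\Gamma$ is a graph $w=w(\theta)$, and that sector contributes
\[
\int_0^1\big(1-(1-w)^{\beta-1}\big)\frac{x_{\max}^{\beta-1}}{|\dot\theta|}\,d\theta
\]
to the last integral. By Lemma \ref{rot} the integrand increases with $w$. For each $\theta$, $w$ is larger on $\Gamma_2$ than on $\Gamma_1$, and (ii) follows.
\end{proof}

\begin{prop}\label{compare}
If $\Gamma_1$ is strictly inside $\Gamma_2$ and $\Lambda(\Gamma_1)\leq0$, then $\Lambda(\Gamma_2)<\Lambda(\Gamma_1)$.
\end{prop}

\begin{proof}
Let $\phi(y)=\psi(y)-y\,\psi(y_+)/y_+$. By \eqref{moments}, $\Lambda(\Gamma_j)=\int\phi\,dm_{\Gamma_j}$ for $j=1,2$. The function $\phi$ is strictly concave, with $\phi(0)>0$ and $\phi(y_+)=0$. Since $\int\phi\,dm_{\Gamma_1}\leq0$, it has a second zero $y_0\in(y_-,0)$. It is positive on $(y_0,y_+)$ and negative outside $[y_0,y_+]$. Lemma \ref{measures}(i) now gives
\begin{equation}\label{right}
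\int_{y>y_0}\phi\,d\nu<0.
\end{equation}

On $(-1,0)$ the function
\[
k(y)=\frac{\phi(y)}y=\frac{\phi(0)}y+\frac{\phi(y)-\phi(0)}y
\]
is decreasing, because both terms are, and $k(y_-)>0$. So $k(y)-k(y_-)$ and the density of $\nu$ are both non-negative for $y<y_-$, and both non-positive for $y_-<y<y_0$. Therefore
\[
-\int_{y<y_0}\phi\,d\nu=\int_{y<y_0}k(y)|y|\,d\nu\geq k(y_-)\int_{y<y_0}|y|\,d\nu\geq k(y_-)\int_{y<0}|y|\,d\nu\geq0.
\]
The last two steps use that $\nu$ is negative on $(y_0,0)$, and Lemma \ref{measures}(ii). Together with \eqref{right}, this gives $\Lambda(\Gamma_2)-\Lambda(\Gamma_1)=\int\phi\,d\nu<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cycmain}(ii)]
By \eqref{eig}, $\Pi(\rho)>\rho$ for small $\rho$. At points of the ray outside $K$ we have $\Pi(\rho)<\rho$, since otherwise the iterates would never enter $K$. By analyticity, $\Pi$ has a finite, non-zero number of fixed points. At the smallest one, $\rho_1$, we have $\Pi'\leq1$. Proposition \ref{compare} then gives $\Pi'<1$ at all the others. It follows that
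\begin{equation}\label{nocross}
\text{there are no }\rho<\rho'\text{ with }\Pi(\rho)<\rho\text{ and }\Pi(\rho')>\rho'.
\end{equation}
Indeed, there would otherwise be a fixed point in $(\rho,\rho')$ with $\Pi'\geq1$, and it would not be the smallest. Note that \eqref{nocross} holds for every matrix in Theorem \ref{cycmain} with $\chi>0$.

Suppose that $\Pi$ has a second fixed point, and let $\rho_2$ be the next after $\rho_1$. Since $\Pi'(\rho_2)<1$, there is $\rho'\in(\rho_1,\rho_2)$ with $\Pi(\rho')>\rho'$. For small $\epsilon>0$, replace $a$ and $b$ by $(a+\epsilon)/(1+\epsilon)$ and $(b+\epsilon)/(1+\epsilon)$. The new matrix satisfies the hypotheses of the theorem, still with $\chi>0$, and its vector field is
\[
F_\epsilon(x)=\frac{\sigma F(x)+3\epsilon(\cc-x)}{\sigma+3\epsilon}.
\]
The added term points radially inwards, so it strictly decreases $d\rho/d\varphi$. The new return map thus satisfies $\Pi_\epsilon(\rho_1)<\rho_1$. By continuity, $\Pi_\epsilon(\rho')>\rho'$ for small $\epsilon$. This contradicts \eqref{nocross} for $\Pi_\epsilon$.

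So there is exactly one periodic orbit $\Gamma$, and $\Pi(\rho)-\rho$ is positive below $\rho_1$ and negative above it. Hence $\Gamma$ is an attractor with basin $\Delta^\circ\setminus\{\cc\}$. By Proposition \ref{standard}(i), $l(\bar x)$ is almost surely either $\{\cc\}$ or a non-empty invariant subset of $\Gamma$, that is, $\Gamma$ itself. The first alternative has probability zero by \eqref{eig} and Proposition \ref{standard}(iii).
\end{proof}

\section{Examples}\label{ex}

\subsection{The symmetric case with $\beta=2$}

Here $\PP(z)=(z-1)\big(az^2-(1-a)z+(d-1)a\big)$. Put $a_d=1/(1+2\sqrt{d-1})$. By Theorem \ref{symmain} and Proposition \ref{roots}, the phases are as follows.
\begin{itemize}
\item For $a\leq1/(d+1)$ the limit is almost surely asymmetric.
\item For $1/(d+1)<a\leq a_d$ both kinds of limit occur.
\item For $a>a_d$ the limit is almost surely $\cc$.
\end{itemize}
We have $r=d-1$ at $a=1/(d+1)$, and $r=\sqrt{d-1}$ at $a=a_d$.

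For $d=3$ this decides the two critical cases identified in \cite[Section 5.1]{CJ}. At $a=1/4$ the limit is almost surely a permutation of $(\frac12,\frac14,\frac14)$. At $a=(\sqrt8-1)/7$, the centre and the three permutations of $(\sqrt2,1,1)/(2+\sqrt2)$ all have positive probability.

\subsection{The symmetric case with many types}\label{many}

Fix $a<1$. For each $z\in(1,1/a)$ we have $B(z)/\log d\to1/\log z$ as $d\to\infty$. Letting $z\to1/a$ and using \eqref{bounds}, we get
\[
\beta_1\sim\frac{\log d}{\log(1/a)},\qquad\beta_2\sim\frac{ad}{1-a}.
\]
For the star graph of \cite{HHKR} with $d\geq3$ edges, $\beta_2=d+1$ and $\beta_1\sim\log_2d$. The uniform limit has positive probability exactly when $\beta<d+1$, and the non-uniform limits exactly when $\beta\geq\beta_1$. So this one family contains critical equilibria, in the terminology of \cite{HHKR}, which are possible limits, and others which are not.

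\subsection{The cyclic model}

Take $b=0$, which gives the family proposed in \cite[Section 5.5]{CJ}. For $a\geq2$ the urn converges almost surely to $\cc$, whatever the value of $\beta$. For $1\leq a<2$, the threshold $2(1+a)/(2-a)$ for linear stability computed there is the only phase transition: at or below it the limit is $\cc$, and above it the limit set is a single deterministic cycle. Theorem \ref{cycmain} does not cover $a<1$. In that range Lemma \ref{rot} can fail, and the numerical work in \cite{CJ} indicates a further phase with asymmetric stationary points.

\begin{thebibliography}{99}

\bibitem{benaim} M.~Bena\"{\i}m. Dynamics of stochastic approximation algorithms. In \emph{S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709, pages 1--68. Springer, 1999.

\bibitem{Costa} M.~Costa. PhD thesis, Durham University. Theorem 2.2.1, as quoted in \cite{CJ}.

\bibitem{CJ} M.~Costa and J.~Jordan. Phase transitions in non-linear urns with interacting types. \emph{Bernoulli}, 28, 2022. Numbering refers to arXiv:2006.02685.

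\bibitem{duff} G.~F.~D. Duff. Limit-cycles and rotated vector fields. \emph{Ann. of Math.}, 57:15--31, 1953.

\bibitem{generic} \emph{Generic behaviour of strongly reinforced P\'olya urns: convergence and stability}. Preprint, arXiv:1606.04569, 2016.

\bibitem{HHKR} R.~van der Hofstad, M.~Holmes, A.~Kuznetsov and W.~Ruszel. Strongly reinforced P\'olya urns with graph-based competition. \emph{Ann. Appl. Probab.}, 26:2494--2539, 2016. arXiv:1406.0449.

\bibitem{LP} S.~Laruelle and G.~Pag\`es. Nonlinear randomized urn models: a stochastic approximation viewpoint. \emph{Electron. J. Probab.}, 24, no.~98, 2019.

\bibitem{pem90} R.~Pemantle. Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Ann. Probab.}, 18:698--712, 1990.

\bibitem{touch} R.~Pemantle. When are touchpoints limits for generalized P\'olya urns? \emph{Proc. Amer. Math. Soc.}, 113:235--243, 1991.

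\bibitem{survey} R.~Pemantle. A survey of random processes with reinforcement. \emph{Probab. Surv.}, 4:1--79, 2007.

\bibitem{zhang} Z.~Zhang. Proof of the uniqueness theorem of limit cycles of generalized Li\'enard equations. \emph{Appl. Anal.}, 23:63--76, 1986.

\end{thebibliography}

\end{document}
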